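\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\F}{\mathbb{F}}

\title{A short disproof of Conjecture C}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Youmbai recently found a solvable group with a primitive irreducible character whose degree divides no class size. We give a short proof of this result by counting. The character exists because $5$ cannot be written as a sum of squares without using $1$, and it is primitive because no proper subgroup has index dividing its degree.
\end{abstract}

\maketitle

\paragraph{AI disclosure.}
This note was written by Claude, an AI model, and has not been refereed.

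\section*{Introduction}

\begin{conjecture}[{\cite[Conjecture~C]{IKMM}; \cite[Conjecture~8.1]{Navarro}}]
In a finite group, the degree of each primitive irreducible character divides the size of at least one conjugacy class.
\end{conjecture}

Recall that an irreducible character is primitive if it is not induced from a proper subgroup. Youmbai \cite{Youmbai} disproved the conjecture with a solvable group. We prove that result in the following form.

\begin{theorem}
Let $m$ be a product of six distinct primes, each congruent to $\pm2$ modulo $5$. Some solvable group of order $25m^5$ has a primitive irreducible character of degree $m^2$, but no conjugacy class of size divisible by $m^2$.
\end{theorem}

We keep the design of the example in \cite{Youmbai}, where $C_5\times C_5$ acts on six extraspecial groups with six different kernels. The idea of the class size argument (Claim~\ref{cl:class}) is also from there. The other three steps are replaced.
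\begin{itemize}
\item The automorphism of order $5$ is a cyclic shift of five coordinates. This removes the field $\F_{p^4}$, its trace form and its elements of norm one, and it allows $p=2$.
\item The character comes from a single count of degrees. This removes both the description of the characters of extraspecial groups and the coprime extension theorem.
\item Primitivity follows from the degree alone, by Sylow's theorem. This removes Mackey's theorem, the values of induced characters and the decomposition of a module of mixed characteristic.
\end{itemize}

The tools we use are classical. For groups built from a bilinear form, see \cite[Section~2]{GH}. The subgroup property in Lemma~\ref{lem:shift} is the one familiar from O.~Schmidt's minimal non-nilpotent groups, and the vanishing argument in Lemma~\ref{lem:char} is the usual one for groups of class two (compare \cite[Theorem~2.31]{Isaacs}). Both lemmas are proved in full.

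\section{The construction}

\subsection{Six primes}

Write $m=p_1\cdots p_6$ with distinct primes $p_j\equiv\pm2\pmod5$. The choice $3,7,13,17,23,37$ gives exactly the group order (about $2.4\times10^{34}$) and the character degree of \cite{Youmbai}. The choice $2,3,7,13,17,23$ gives $m=213486$ and lowers the order to about $1.1\times10^{28}$.

\subsection{A cyclic shift}

\begin{lemma}\label{lem:shift}
For each prime $p\equiv\pm2\pmod5$ there are a group $E$ of order $p^5$, in which $Z=E'=Z(E)$ has order $p$, and an automorphism $\alpha$ of order $5$ fixing $Z$ pointwise, such that every proper $\alpha$-invariant subgroup of $E$ lies in $Z$.
\end{lemma}

\begin{proof}
Let $V=\{u\in\F_p^5:\sum_iu_i=0\}$, with indices read modulo $5$. On $E=V\times\F_p$ set
\[
(u,s)(v,t)=\Bigl(u+v,\ s+t+\sum_i u_iv_{i+1}\Bigr).
\]
The last sum is bilinear in $u$ and $v$, so $E$ is a group, with central subgroup $Z=\{0\}\times\F_p$ and quotient $E/Z\cong V$. For $u=(1,-1,0,0,0)$ and $v=(0,0,1,-1,0)$ the sum is $-1$, and it becomes $0$ when $u$ and $v$ are exchanged. So $E$ is nonabelian, and $E'=Z$. Shifting the five coordinates of $V$ cyclically preserves the sum, and so defines an automorphism $\alpha$ of order $5$ that fixes $Z$ pointwise.

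Since $p\ne5$, the only constant vector in $V$ is $0$, and all other vectors lie in orbits of length $5$. A shift-invariant subgroup of $V$ therefore has order $p^k\equiv1\pmod5$, which forces $k=0$ or $k=4$. Thus an $\alpha$-invariant subgroup $U$ of $E$ with $U\not\le Z$ satisfies $UZ=E$. Then $Z=(UZ)'=U'\le U$, and $U=E$. In particular, the proper invariant subgroup $Z(E)$ equals $Z$.
\end{proof}

\subsection{The group $G$}

Let $E_j$, $Z_j$ and $\alpha_j$ be as in Lemma~\ref{lem:shift} for $p=p_j$. The group $A=C_5\times C_5$ is the union of its six subgroups of order $5$. Choose surjective homomorphisms $f_j\colon A\to\langle\alpha_j\rangle$, for $1\le j\le6$, with these six subgroups as kernels. Letting $a\in A$ act on $E_j$ as $f_j(a)$, form
\[
G=(E_1\times\cdots\times E_6)\rtimes A.
\]
This is a solvable group of order $25m^5$. It has $A$ as a Sylow $5$-subgroup, and the normal subgroup $E_j$ is its only Sylow $p_j$-subgroup.

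\subsection{A character of degree $m^2$}

\begin{lemma}\label{lem:char}
In the notation of Lemma~\ref{lem:shift}, the group $S=E\rtimes\langle\alpha\rangle$ has a character of degree $p^2$ whose restriction to $E$ is irreducible.
\end{lemma}

\begin{proof}
Take a faithful linear character $\lambda$ of $Z$, and let $\theta$ run over the irreducible constituents of $\lambda^S$. As $Z$ is central in $S$, we have $\theta(xz)=\theta(x)\lambda(z)$ for $x\in S$ and $z\in Z$. Since $Z=E'=Z(E)$, each $x\in E\setminus Z$ is conjugate to $xz$ for some $1\ne z\in Z$, whence $\theta(x)=0$. It follows that
\[
[\theta_E,\theta_E]=\frac{|Z|\,\theta(1)^2}{|E|}=e_\theta^2,
\qquad\text{where } e_\theta=\frac{\theta(1)}{p^2}.
\]
The rational number $e_\theta$ has an integer square, so it is an integer. By Frobenius reciprocity, $\theta$ occurs $\theta(1)$ times in $\lambda^S$. Comparing degrees gives $\sum_\theta\theta(1)^2=|S:Z|=5p^4$, that is,
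\[
\sum_\theta e_\theta^2=5.
\]
This sum is $4+1$ or $1+1+1+1+1$. Hence some $e_\theta$ equals $1$, and that $\theta$ is as required.
\end{proof}

For each $j$, pull back such a character of $E_j\rtimes\langle\alpha_j\rangle$ along the homomorphism
\[
G\to E_j\rtimes\langle\alpha_j\rangle,\qquad (x_1,\dots,x_6)\,a\mapsto x_jf_j(a).
\]
Let $\chi$ be the product of the six resulting characters of $G$, so that $\chi(1)=m^2$. On $E_1\times\cdots\times E_6$ it is an outer product of irreducible characters of the factors, and so has norm $1$. Therefore $\chi$ is irreducible.

\section{Two divisibility claims}

\begin{claim}\label{cl:prim}
No proper subgroup of $G$ has index dividing $m^2$. Consequently $\chi$ is primitive.
\end{claim}

\begin{proof}
Let $|G:H|$ divide $m^2$, so that $25m^3$ divides $|H|$.

(i) By Sylow's theorem we may replace $H$ by a conjugate and assume that $A\le H$. Each $H\cap E_j$ is then $\alpha_j$-invariant.

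(ii) A Sylow $p_j$-subgroup of $H$ lies in $E_j$, so $|H\cap E_j|\ge p_j^3>|Z_j|$. By Lemma~\ref{lem:shift}, $H$ contains every $E_j$, and so $H=G$.

The second assertion follows because a character induced from a subgroup has degree divisible by the index of that subgroup.
\end{proof}

\begin{claim}\label{cl:class}
No conjugacy class of $G$ has size divisible by $m^2$.
\end{claim}

\begin{proof}
Let $g=(x_1,\dots,x_6)\,a\in G$.

(i) The kernels of the $f_j$ cover $A$, so $f_j(a)=1$ for some $j$. For this $j$, the element $g$ acts on $E_j$ as conjugation by $x_j$, and hence $C_{E_j}(x_j)\le C_G(g)$.

(ii) The $E_j$-class of $x_j$ lies in the coset $x_jZ_j$, which has $p_j$ elements. So $p_j^4$ divides $|C_{E_j}(x_j)|$, and therefore $|C_G(g)|$. As $|G|=25m^5$, the class size $|G:C_G(g)|$ is not divisible by $p_j^2$.
\end{proof}

The theorem follows from Claims~\ref{cl:prim} and~\ref{cl:class}.

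\end{document}
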